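\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Ent}{\mathbf{Ent}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\chisq}[2]{\chi^2(#1\,\|\,#2)}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{a}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
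\newcommand{\bz}{\bm{z}}
\newcommand{\bpi}{\bm{\pi}}

\title{Optimal Mixing Times from Data-Based Initializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Let $\mu$ be a mixture of $k$ distributions on $\Sigma^n$, each satisfying approximate tensorization of entropy (ATE) with constant $c^*$. Gay, He, Kocurek, and O'Donnell~\cite{GHKO25} showed that Glauber dynamics for $\mu$, started from $O(k/\eps)$ data points, reaches KL-divergence $\eps$ in time $O(c^*n(\log\log(1/\mu_{\min})+\log(1/\eps)))$.

We improve this theorem and determine the optimal mixing time on the Boolean cube. Write $\eta$ for a lower bound on the single-coordinate conditional probabilities of $\mu$.
\begin{enumerate}
\item Time $O(c^*n\log(n/\eta))$ suffices for \emph{every} accuracy $\eps$. The chain then also mixes in expected $\chi^2$-divergence, and in discrete time. The components need only satisfy modified log-Sobolev inequalities. With or without a bound on $\eta$, we remove the dependence on $\mu_{\min}$ and replace $k$ by an effective number of components $\kappa\le k$.
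\item On $\{0,1\}^n$, for $c^*$ between a large constant and $\mathrm{poly}(n)$, the optimal time is
\[
\Theta\Bigl(c^*n\cdot\min\Bigl\{n,\ \log\frac{n}{\max\{\eps,\eta\}}\Bigr\}\Bigr).
\]
The lower bound holds for a single ATE component, even with $\mathrm{poly}(n)/\eps$ data points.
\end{enumerate}
\end{abstract}

\newpage
\section{Introduction}

\subsection{Data-Based Initializations}
Let $\mu$ be a distribution on $\Sigma^n$, where $q=|\Sigma|\ge2$. One step $P$ of the Glauber dynamics for $\mu$ picks a uniform $i\in[n]$ and redraws $x_i$ given the other coordinates $x_{-i}$. The continuous-time chain is $P_t=e^{-t(I-P)}$, and $P_t\pi$ denotes its law at time $t$ when started from $\pi$. Its Dirichlet form and the local entropy are
\[
\calE_\mu(f,g)=\frac1n\sum_{i\in[n]}\E\Cov[f(\bx),g(\bx)\mid\bx_{-i}],
\qquad
\calL_\mu[f]=\sum_{i\in[n]}\E\Ent[f(\bx)\mid\bx_{-i}],
\]
where $\bx\sim\mu$ and $\Ent[f]=\E[f\log f]-\E[f]\log\E[f]$.

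\begin{definition}
Let $c^*\ge1$. The distribution $\mu$ satisfies \emph{$c^*$-ATE} if $\Ent_\mu[f]\le c^*\calL_\mu[f]$ for all $f>0$. It satisfies \emph{$c^*$-MLSI}, a modified log-Sobolev inequality, if $\Ent_\mu[f]\le c^*n\,\calE_\mu(f,\log f)$ for all $f>0$.
\end{definition}

The first property implies the second, and the second implies rapid mixing. Neither survives taking a mixture $\mu=\sum_{a=1}^k\rho(a)\mu_a$, because the chain may need exponential time to travel between components. A \emph{data-based initialization} avoids the need to travel. It starts the chain from the empirical distribution $\bpi=\frac1m\sum_{j=1}^m\delta_{\bx^j}$ of independent samples $\bx^1,\dots,\bx^m\sim\mu$. Our point of departure is the following theorem, in which $\mu_{\min}$ is the smallest nonzero value of $\mu$.

\begin{theorem}[\cite{GHKO25}]\label{thm:ghko}
Suppose that every $\mu_a$ satisfies $c^*$-ATE. Then $\KL{P_t\bpi}{\mu}\le\eps$ with probability at least $1-\delta$ for
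\[
m=O\Bigl(\frac{k+\log(1/\delta)}{\eps}\Bigr),\qquad
t=c^*n\cdot O\bigl(\log\log(1/\mu_{\min})+\log(1/\eps)\bigr).
\]
\end{theorem}

The theorem is also stated in \cite{GHKO25} under $c^*$-MLSI; see Remark~\ref{rem:gap}. Its sample size is optimal for mixtures of isolated point masses. Three questions remain. Must the time grow with the accuracy, given that the sample size already does? Does the chain mix equally fast in the stronger $\chi^2$-divergence? Do overlapping components really have to be counted separately?

\subsection{Balanced Mixtures and Our Results}
The answers involve two parameters. The first is the balance parameter that \cite{GHKO25} use for identity-testing.

\begin{definition}
For $\eta>0$, a distribution $\mu$ is \emph{$\eta$-balanced} if it has full support and $\mu(x_i\mid x_{-i})\ge\eta$ for all $x$ and $i$. Every distribution counts as $0$-balanced.
\end{definition}

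\begin{definition}
Let $\rho(a\mid x)=\rho(a)\mu_a(x)/\mu(x)$. The \emph{effective number of components} is
\[
\kappa=\sum_{a=1}^k\E_{\bx\sim\mu_a}[\rho(a\mid\bx)].
\]
\end{definition}

We have $1\le\kappa\le k$, and $\kappa=k$ only if the components have disjoint supports. The gap can be arbitrarily large. For instance, every mixture of i.i.d.\ distributions on $\{0,1\}^n$ has $\kappa\le n+1$, since $\rho(a\mid x)$ depends only on the Hamming weight of $x$.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. Let $\mu$ be a mixture whose components satisfy $c^*$-MLSI, let $N\le q^n$ be the size of its support, and let $\eps,\delta\in(0,\frac12]$. Suppose that
\[
m\ge C\cdot\frac{\kappa+\log(1/\delta)}{\eps},\qquad t\ge C\cdot c^*n\cdot\Lambda,
\]
where $\Lambda$ is any one of the following:
\begin{enumerate}
\item[(i)] $\log(n/\eta)$, provided $\mu$ is $\eta$-balanced;
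\item[(ii)] $\log N$;
\item[(iii)] $\log\log(eN)+\log(1/\eps)$, provided the components satisfy $c^*$-ATE or $q=2$;
\item[(iv)] $\log(c^*nq/(\eps\delta))$.
\end{enumerate}
Then $\KL{P_t\bpi}{\mu}\le\eps$ with probability at least $1-\delta$. In cases (i) and (ii) we also have
\[
\E\chisq{P_t\bpi}{\mu}\le\frac{2\kappa}{m}\qquad\text{for every }m\ge1.
\]
In cases (i), (ii), and (iv), the same conclusions hold for $t$ steps of the discrete-time chain.
\end{theorem}

The main case is (i). When $\eta\ge1/\mathrm{poly}(n)$, one running time $O(c^*n\log n)$ serves for all $k$, $\eps$, and $\delta$, and after that time the error is $O(\kappa/m)$. Only the mixture has to be balanced. Its components may have tiny conditional probabilities or hard constraints. Case (iii) contains Theorem~\ref{thm:ghko}, because $\kappa\le k$ and $N\le1/\mu_{\min}$.

One would like to have the conclusions of (i) in time $O(c^*n\log n)$ with no balance assumption. Our second result rules this out. It shows that on the Boolean cube the best of (i), (ii), and (iii) is tight for all $\eta\le\frac13$ and $\eps\le\frac1{64}$.

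\begin{theorem}\label{thm:lower}
There is a universal constant $C_0$ such that for every $A\ge1$ there is an $\alpha>0$ for which the following holds for all sufficiently large $n$. Let $c^*\in[C_0,n^A]$, $\eta\in[0,\frac13]$, and $\eps\in(0,\frac1{64}]$. Then there is an $\eta$-balanced distribution $\mu$ on $\{0,1\}^n$ satisfying $c^*$-ATE such that, whenever
\[
\frac1\eps\le m\le\frac{n^A}{\eps},\qquad
t\le\alpha\cdot c^*n\cdot\min\Bigl\{n,\ \log\frac{n}{\max\{\eps,\eta\}}\Bigr\},
\]
with probability at least $0.9$ we have $\TV(P_t\bpi,\mu)\ge\sqrt\eps$, and hence $\KL{P_t\bpi}{\mu}\ge2\eps$.
\end{theorem}

It follows that the optimal time for our $\chi^2$ guarantee is $\Theta(c^*n\min\{n,\log(n/\eta)\})$; see Remark~\ref{rem:chi}. Without balance this is quadratic in $n$.

\begin{remark}\label{rem:gap}
The proof of Theorem~\ref{thm:ghko} in the arXiv version of \cite{GHKO25} uses the inequality $\sum_a\rho(a)\calE_{\mu_a}(f,\log f)\le\calE_\mu(f,\log f)$. This is true for $q=2$ but can fail for $q=3$. Take $n=1$, the equal mixture of $\mathrm{Unif}\{1,2\}$ and $\delta_3$, and $f=(1,e^{-u},\frac14)$. As $u\to\infty$, the two sides are $u/8+O(1)$ and $3u/32+O(1)$.

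Under ATE the argument goes through with the local entropy lemma of the same paper, as we recall in Section~\ref{sec:unbalanced}. Under MLSI alone with $q\ge3$, cases (i), (ii), and (iv) still apply. We do not know whether the exact bound of (iii) holds there. We also make no claim of optimality for large alphabets.
\end{remark}

The proof of Theorem~\ref{thm:ghko} lets the initial divergence decay until it drops below $\eps$, which necessarily produces a $\log(1/\eps)$ term. We use instead the fact that the $m$ starting points contribute independent errors of mean zero. The size of a single error is measured by the trace of the heat kernel, so it is enough to run until this trace is $O(\kappa)$. We bound the trace of a mixture by the return probabilities of its components. These can be too large when the components are unbalanced, so we first pass to a smoothed decomposition. A tail bound for general channels then converts the trace bound into a high-probability statement.

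\subsection{Related Work in Sampling}
Koehler and Vuong~\cite{KV23} analyzed data-based initialization for mixtures of strongly log-concave distributions. Koehler, Lee, and Vuong~\cite{KLV24} showed that a mixture of $k$ distributions satisfying Poincar\'e inequalities has a spectral gap after its $k$th eigenvalue. They deduced mixing to TV distance $\eps$ from $O(k\log(k/\delta)/\eps^2)$ samples, with a shorter time under standard log-Sobolev inequalities. Lemma~\ref{lem:trace} carries their spectral viewpoint from one eigenvalue to the whole spectrum.

Huang, Mohanty, Rajaraman, and Wu~\cite{HMRW24} gave the approach through weak functional inequalities on which \cite{GHKO25} builds. They obtain mixing in $\chi^2$-divergence from Poincar\'e inequalities, with a sample size that depends on the smallest mixing weight. The time bounds of \cite{KLV24,HMRW24,GHKO25} all grow as $\eps\to0$. Our case (iii) follows the argument of \cite{HMRW24,GHKO25} with a different concentration inequality.

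\subsection{Related Work in Functional Inequalities and Soft Covering}
Salez, Tikhomirov, and Youssef~\cite{STY23}, building on \cite{TY22}, upgrade an MLSI to a log-Sobolev inequality at a cost logarithmic in the inverse of the smallest transition probability. Our auxiliary Lemma~\ref{lem:return} combines their regularization method with the hypercontractivity argument of Gross~\cite{Gro75,DS96}, and we claim no novelty for it. Our smoothing step is in the spirit of the stability of entropy inequalities under convolution~\cite{Cha04}.

Approximating the output of a channel from a few random inputs is known in information theory as soft covering. The expectation version of Lemma~\ref{lem:tail} is due to Hayashi~\cite{Hay06}, and Cuff~\cite{Cuf16} gave high-probability bounds for memoryless channels. For the identity channel, Lemma~\ref{lem:tail} recovers up to constants the inequality of Agrawal~\cite{Agr20} used in \cite{GHKO25}. Its proof uses the ``be the leader'' argument from online learning~\cite{KV05}.

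\section{The Trace of a Mixture}

Throughout, $\tau=c^*n$, logarithms are natural, and chains are restricted to the supports of their stationary distributions. For a kernel $Q$ reversible with respect to $\nu$, we write $Q_t=e^{-t(I-Q)}$ and $\calE_Q(f,g)=\langle f,(I-Q)g\rangle_\nu$.

\subsection{Entropies and Channels}
Define the jointly convex functions
\[
D(u,v)=u\log(u/v)-u+v,\qquad J(u,v)=(u-v)\log(u/v),
\]
and let $\phi(u)=D(u,1)$. We use the following standard facts; see \cite{BLM13,BT06}.

\begin{fact}\label{fact:standard}
\begin{enumerate}
\item[(a)] $\Ent[f]=\inf_{v>0}\E D(f,v)$ and $\Var[f]=\inf_v\E(f-v)^2$, with the optimum at the mean.
\item[(b)] $D(u,v)\ge(\sqrt u-\sqrt v)^2$, and $\Var[\sqrt f]\le\Ent[f]\le\Cov[f,\log f]=\E J(f,\E f)$.
\item[(c)] (Chain rule.) $\Ent[f]=\Ent[\E[f\mid\bz]]+\E\Ent[f\mid\bz]$, and likewise for variance. In particular, extra conditioning decreases expected entropy and expected variance.
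\item[(d)] Product distributions satisfy $1$-ATE, and a product of $c^*$-ATE distributions satisfies $c^*$-ATE.
\item[(e)] If $\Ent_\nu[f]\le\tau\calE_Q(f,\log f)$ for all $f>0$, then $Q$ has spectral gap at least $1/(2\tau)$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $W$ be a channel with input distribution $\mu$ and output distribution $\nu=W\mu$. Set
\[
h(x,y)=\frac{W(y\mid x)}{\nu(y)},\qquad \kappa(W)=\sum_{x,y}\mu(x)\nu(y)h(x,y)^2 .
\]
\end{definition}

Thus $\kappa(W)-1$ is the $\chi^2$-divergence of the joint law of input and output from the product of its marginals, and it obeys data processing on either side. The posterior channel $x\mapsto\rho(\cdot\mid x)$ has $\kappa(W)=\kappa$.

\begin{fact}\label{fact:chi}
We have $\kappa(P_t)=\tr P_{2t}$ and $\E\chisq{P_t\bpi}{\mu}=(\tr P_{2t}-1)/m$.
\end{fact}
\begin{proof}
Reversibility gives $\kappa(P_t)=\sum_{x,y}P_t(x,y)P_t(y,x)$. The density of $P_t\bpi$ at $y$ is the average of the independent variables $h(\bx^j,y)$, each of mean $1$. Average its variance over $y\sim\mu$.
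\end{proof}

The same identities hold for the discrete-time chain $P^t$. Since $P$ is an average of orthogonal projections, its eigenvalues lie in $[0,1]$, and so $\tr P^{2t}\le\tr P_{2t}$. This accounts for the discrete-time claims in Theorem~\ref{thm:upper}.

\subsection{The Trace Inequality}
The next lemma is a Jensen argument of Peierls--Bogoliubov type. It compares only quadratic forms, so the difficulty in Remark~\ref{rem:gap} does not arise.

\begin{lemma}\label{lem:trace}
Let $\mu=\sum_a\rho(a)\mu_a$, and let $Q^a$ be reversible with respect to $\mu_a$. Suppose that $\sum_a\rho(a)\calE_{Q^a}(f,f)\le\calE_\mu(f,f)$ for all $f$. Then
\[
\tr P_t\le\sum_{a,x}\rho(a\mid x)\,Q^a_t(x,x).
\]
\end{lemma}
\begin{proof}
Let $(f_j)$ be an orthonormal eigenbasis of $I-P$ in $L^2(\mu)$, with eigenvalues $\lambda_j$. Take the spectral measure of $f_j$ for $I-Q^a$ in $L^2(\mu_a)$, and average over $a\sim\rho$. The resulting measure has total mass $\|f_j\|^2_{L^2(\mu)}=1$ and mean $\sum_a\rho(a)\calE_{Q^a}(f_j,f_j)\le\lambda_j$. By Jensen's inequality,
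\[
e^{-t\lambda_j}\le\sum_a\rho(a)\sum_{x,y}\mu_a(x)Q^a_t(x,y)f_j(x)f_j(y).
\]
Sum over $j$, using $\sum_jf_j(x)f_j(y)=1_{x=y}/\mu(x)$.
\end{proof}

Once $Q^a_t(x,x)\le2\mu_a(x)$ for all $a$ and $x$, the right-hand side is at most $2\kappa$. The following lemma, proved in Appendix~\ref{app:return}, says when this happens.

\begin{lemma}\label{lem:return}
Let $Q$ be reversible with respect to $\nu$, with all nonzero off-diagonal entries at least $\theta\in(0,\frac12]$. Suppose that $\Ent_\nu[f]\le\tau'\calE_Q(f,\log f)$ for all $f>0$, where $\tau'\ge1$. Then, for a universal constant $C$,
\[
Q_t(x,x)\le2\nu(x)\qquad\text{whenever}\qquad t\ge C\tau'\bigl(\log(1/\theta)+\log\log(e/\nu(x))\bigr).
\]
\end{lemma}

\subsection{Smoothing the Components}
The Glauber dynamics for $\mu_a$ may have arbitrarily small transition probabilities, so we construct other chains. Fix $\xi\in(0,\frac12]$. Draw $\ba\sim\rho$ and $\bx\sim\mu_{\ba}$, and obtain $\by$ by independently replacing each coordinate of $\bx$ by a uniform symbol with probability $\xi$. Call the law $\widetilde\mu$ of $\by$ the \emph{$\xi$-smoothing} of $\mu$. It is $(\xi/q)$-balanced. Let $\widetilde P$ be its Glauber dynamics.

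\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item[(a)] If each $\mu_a$ satisfies $c^*$-MLSI, then $\tr\widetilde P_t\le2\kappa$ for $t\ge C\tau\log(nq/\xi)$, where $C$ is universal.
\item[(b)] If $\mu$ itself satisfies $c^*$-ATE, then $\widetilde\mu$ satisfies $(c^*+1)$-ATE.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $\ba=a$, and let $\widetilde\mu_a$ be the law of $\by$. Define one step of $Q^a$ from $y$ as follows. Choose a uniform $i$, draw $\bx_{-i}$ from its law given $\by=y$, and then redraw $\by_i$ given $(\bx_{-i},\by_{-i})$. This kernel is reversible with respect to $\widetilde\mu_a$, and
\begin{equation}\label{eq:Qform}
\calE_{Q^a}(f,g)=\frac1n\sum_i\E\Cov[f(\by),g(\by)\mid\bx_{-i},\by_{-i}].
\end{equation}
It moves to each Hamming neighbor with probability at least $\xi/(nq)$. Also $\widetilde\mu_a(y)\ge(\xi/q)^n$.

We claim that $Q^a$ satisfies an MLSI. For $f>0$, abbreviate $f=f(\by)$ and put
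\[
F=\E[f\mid\bx],\qquad f_i=\E[f\mid\bx_{-i},\by_{-i}],\qquad F_i=\E[f\mid\bx_{-i}].
\]
The law of $\by_{-i}$ given $\bx$ does not depend on $\bx_i$, so $F_i=\E[f_i\mid\bx]$. The MLSI for $\mu_a$ and the joint convexity of $J$ give
\begin{equation}\label{eq:outer}
\Ent[F]\le c^*\sum_i\E J(F,F_i)\le c^*\sum_i\E J(f,f_i)=\tau\,\calE_{Q^a}(f,\log f).
\end{equation}
Given $\bx$, the coordinates of $\by$ are independent. Hence
\begin{equation}\label{eq:inner}
\E\Ent[f\mid\bx]\le\sum_i\E\Ent[f\mid\bx,\by_{-i}]\le\sum_i\E\Ent[f\mid\bx_{-i},\by_{-i}]\le n\,\calE_{Q^a}(f,\log f).
\end{equation}
Adding these shows that Lemma~\ref{lem:return} applies with $\tau'=2\tau$. Therefore $Q^a_t(y,y)\le2\widetilde\mu_a(y)$ for $t\ge C\tau\log(nq/\xi)$.

Now average \eqref{eq:Qform} over $a$. Dropping the conditioning on $\ba$ and $\bx_{-i}$ can only increase the expected variance, so $\sum_a\rho(a)\calE_{Q^a}(f,f)\le\calE_{\widetilde\mu}(f,f)$. By Lemma~\ref{lem:trace}, $\tr\widetilde P_t$ is at most twice the effective number of components of $\widetilde\mu=\sum_a\rho(a)\widetilde\mu_a$. That number is at most $\kappa$ by data processing. This proves (a).

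For (b), take $k=1$ and repeat \eqref{eq:outer} with ATE in place of the MLSI and $D$ in place of $J$. Together with the first two inequalities of \eqref{eq:inner}, this gives
\[
\Ent[f]\le(c^*+1)\sum_i\E\Ent[f\mid\bx_{-i},\by_{-i}]\le(c^*+1)\calL_{\widetilde\mu}[f].\qedhere
\]
\end{proof}

\section{Mixing from an Empirical Distribution}

This section proves Theorem~\ref{thm:upper}. The remaining ingredient is an exponential tail bound for the KL-divergence that depends on the channel only through $\kappa(W)$.

\begin{lemma}\label{lem:tail}
Let $W$ be a channel with input $\mu$ and output $\nu$, and put
\[
u(x)=\sum_yW(y\mid x)\log\bigl(1+h(x,y)/m\bigr).
\]
There is a random variable $\bm M$ with $\E e^{\bm M}\le1$ such that
\begin{equation}\label{eq:pathwise}
\frac m4\,\KL{W\bpi}{\nu}\le\bm M+\sum_{j=1}^mu(\bx^j).
\end{equation}
Consequently,
\begin{equation}\label{eq:mgf}
\E\exp\Bigl(\frac m8\,\KL{W\bpi}{\nu}\Bigr)\le e^{\kappa(W)/2}.
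\end{equation}
\end{lemma}
\begin{proof}
Write $h_j=h(\bx^j,\cdot)$. Define densities $r_j$ with respect to $\nu$, and potentials $\Psi_j$, by
\[
r_j=\frac{m+h_1+\dots+h_j}{m+j},\qquad\Psi_j=(m+j)\E_\nu[r_j\log r_j].
\]
Nonnegativity of KL-divergence gives $\E_\nu[r_{j-1}\log r_j]\le\E_\nu[r_{j-1}\log r_{j-1}]$. Since $(m+j-1)r_{j-1}\ge m$, we also have $r_j\le r_{j-1}(1+h_j/m)$. Therefore
\[
\Psi_j\le\Psi_{j-1}+\E_\nu[h_j\log r_j]\le\Psi_{j-1}+\E_\nu[h_j\log r_{j-1}]+u(\bx^j).
\]
Let $\bm M=\sum_j\E_\nu[h_j\log r_{j-1}]$. By Jensen's inequality, the exponential of its $j$th term is at most $\E_\nu[h_jr_{j-1}]$, which has mean $1$ given $\bx^1,\dots,\bx^{j-1}$. So $\E e^{\bm M}\le1$.

Next, $\phi(\frac{1+v}2)\ge\frac18\phi(v)$ for all $v\ge0$. Indeed, both sides vanish to first order at $v=1$, and the left side has second derivative $\frac1{2(1+v)}$. For $v\ge1$ this is at least $\frac18\phi''(v)$. For $v\le1$ it is at least $\frac14$, and $\phi(v)\le(1-v)^2$. If $f$ is the density of $W\bpi$, then $r_m=\frac{1+f}2$, and so
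\[
\Psi_m=2m\E_\nu\phi(r_m)\ge\frac m4\KL{W\bpi}{\nu}.
\]
As $\Psi_0=0$, this proves \eqref{eq:pathwise}. Finally, Jensen's inequality gives $\E e^{u(\bx^j)}\le1+\kappa(W)/m$, and \eqref{eq:mgf} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Bounds Independent of the Accuracy}
\begin{proof}[Proof of Theorem~\ref{thm:upper}, cases (i) and (ii)]
It suffices to show that $\tr P_{2t}\le2\kappa$. Fact~\ref{fact:chi} then gives the $\chi^2$ bound. By \eqref{eq:mgf} and Markov's inequality, we also get $\KL{P_t\bpi}{\mu}\le8(\kappa+\log(1/\delta))/m$ with probability at least $1-\delta$.

In case (i), take $\xi=q\eta/(2n)\le1/(2n)$. Applying the noise to a single coordinate turns $\mu$ into a measure lying pointwise between $(1-\xi)\mu$ and $(1+\xi/(q\eta))\mu$. Noise operators preserve pointwise inequalities between measures, so after all $n$ coordinates we have $\frac12\mu\le\widetilde\mu\le2\mu$. The formula
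\[
\calE_\mu(f,f)=\frac1n\sum_i\ \min_{g}\ \sum_x\mu(x)\bigl(f(x)-g(x_{-i})\bigr)^2
\]
now shows that the Rayleigh quotient of any $f$ for $I-P$ is at least a quarter of its Rayleigh quotient for $I-\widetilde P$. By the Courant--Fischer theorem and Lemma~\ref{lem:smooth},
\[
\tr P_{2t}\le\tr\widetilde P_{t/2}\le2\kappa\qquad\text{for }t\ge2C\tau\log(2n^2/\eta).
\]

In case (ii), let $Q^a$ be the Glauber dynamics for $\mu_a$. The hypothesis of Lemma~\ref{lem:trace} holds by Fact~\ref{fact:standard}(c). The spectral gap gives $Q^a_{2t}(x,x)\le\mu_a(x)+e^{-t/\tau}$. Hence $\tr P_{2t}\le\kappa+Ne^{-t/\tau}\le2\kappa$.
\end{proof}

\subsection{The Unbalanced Case}\label{sec:unbalanced}
\begin{proof}[Proof of Theorem~\ref{thm:upper}, case (iii)]
As in \cite{HMRW24,GHKO25}, we start from
\begin{equation}\label{eq:weak}
\sum_a\rho(a)\Ent_{\mu_a}[f]\le\tau\,\calE_\mu(f,\log f).
\end{equation}
Under ATE this holds because $\sum_a\rho(a)\calL_{\mu_a}[f]\le\calL_\mu[f]\le n\calE_\mu(f,\log f)$, by Fact~\ref{fact:standard}. For $q=2$ it holds under MLSI, because the edge weights $\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}$ of the Dirichlet form are concave in $\mu$.

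Let $W_s$ be the channel that runs $P_s$ and then draws a label from the posterior. Data processing gives $\kappa(W_s)\le\kappa$. Put $K_s=\KL{P_s\bpi}{\mu}$ and $Z_s=\KL{W_s\bpi}{\rho}$. When $f$ is the density of $P_s\bpi$, the chain rule identifies the left side of \eqref{eq:weak} as $K_s-Z_s$. The right side is $-\tau\frac{d}{ds}K_s$. Integrating,
\[
K_t\le e^{-t/\tau}K_0+\int_0^t\frac{e^{-(t-s)/\tau}}{\tau}Z_s\,ds.
\]
The weights in the integral have total mass at most $1$. By convexity and \eqref{eq:mgf}, the integral is at most $(4\kappa+8\log(2/\delta))/m$ with probability at least $1-\delta/2$. Moreover $mK_0\le\sum_j\log(1/\mu(\bx^j))$, so $\E e^{mK_0}\le N^m$. Thus, with probability at least $1-\delta$,
\[
K_t\le e^{-t/\tau}\log N+\frac{4\kappa+9\log(2/\delta)}m\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, case (iv)]
Take $\xi=(\eps\delta/(\tau q))^{C'}$ for a large constant $C'$. The divergence is nonincreasing in time, so we may fix $t=\lceil C\tau\log(nq/\xi)\rceil$ with $C$ as in Lemma~\ref{lem:smooth}. Let $\Gamma$ and $\widetilde\Gamma$ be the joint laws of the states at times $0$ and $t$ of the stationary chains for $\mu$ and $\widetilde\mu$.

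We have $\TV(\mu,\widetilde\mu)\le n\xi$, and hence $\E_{\bx\sim\mu}\TV(P(\bx,\cdot),\widetilde P(\bx,\cdot))\le2n\xi$. Coupling the chains step by step gives $\TV(\Gamma,\widetilde\Gamma)\le\beta:=(1+2t)n\xi$. Call $(x,y)$ \emph{bad} if
\[
\Gamma(x,y)>2\widetilde\Gamma(x,y),\quad\text{or}\quad\widetilde\mu(x)>2\mu(x),\quad\text{or}\quad\widetilde\mu(y)>2\mu(y).
\]
The bad pairs have $\Gamma$-measure $\beta'\le4\beta$. Apply Lemma~\ref{lem:tail} to $W=P_t$, and split $u=u'+u''$ into the contributions of good and bad pairs.

Let $\widetilde h$ be the analogue of $h$ for $\widetilde P_t$. On good pairs $\Gamma h\le16\,\widetilde\Gamma\widetilde h$, and $\sum\widetilde\Gamma\widetilde h=\tr\widetilde P_{2t}\le2\kappa$. So Jensen's inequality gives $\E e^{u'}\le1+32\kappa/m$. On bad pairs we use $h(x,y)\le1/\mu(x)$ and $\E[1/\mu(\bx)]=N$. Again by Jensen's inequality,
\[
\E u''\le\beta'\log(1+N/\beta')\le\beta'\log N+\sqrt{\beta'}\le\eps\delta/24
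\]
when $C'$ is large enough. Apply Markov's inequality to each of $e^{\bm M}$, $e^{\sum_ju'(\bx^j)}$, and $\sum_ju''(\bx^j)$. By \eqref{eq:pathwise}, with probability at least $1-\delta$,
\[
\frac m4\KL{P_t\bpi}{\mu}\le32\kappa+2\log(3/\delta)+\frac{m\eps}8\le\frac{m\eps}4.\qedhere
\]
\end{proof}

\section{Matching Lower Bounds}

\paragraph{Proof Overview.} We need an ATE distribution with many functions that relax on the time scale $c^*n$. The sampling errors in these functions add up, and the chain needs time to damp them. Independent slow blocks of coordinates give the $\log n$ term.

For the other term we attach $2^{\Theta(r)}$ light \emph{traps} to a rapidly mixing bulk. The chain leaves a trap at rate about $1/(c^*n)$. Knowing that the state is in a given trap is worth $\Theta(r)$ in relative entropy, which would ordinarily spoil ATE by a factor of $r$. However, every exit leads to a state that is $2^{\Theta(r)}$ times heavier, and the local entropy of such an edge gains back this factor.

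In the next two lemmas $A\ge1$ is fixed, $n$ is sufficiently large, $c\in[2,n^A]$ is a power of two, $\eps\le\frac1{64}$, and $m=\lceil n^A/\eps\rceil$. Implied constants are universal.

\begin{lemma}\label{lem:blocks}
There is a $\frac13$-balanced distribution $\mu$ on $\{0,1\}^n$ satisfying $3c$-ATE such that $\E\TV(P_t\bpi,\mu)\ge4\sqrt\eps$ for all $t\le\frac1{20}cn\log n$.
\end{lemma}

\begin{lemma}\label{lem:traps}
Let $r$ be an integer with $2A\log_2n\le r\le n/10$, and suppose $\eps\le2^{-10r}$. There is a $2^{-10r}$-balanced distribution $\mu$ on $\{0,1\}^n$ satisfying $O(c)$-ATE such that $\E\TV(P_t\bpi,\mu)\ge4\sqrt\eps$ for all $t\le\frac1{20}cnr$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $C_0$ is large enough, we can choose a power of two $c\ge2$ with $c=\Theta(c^*)$ for which both lemmas give $c^*$-ATE. Put $\gamma=\max\{\eps,\eta\}$ and
\[
r=\bigl\lfloor\tfrac1{10}\min\{n,\log_2(1/\gamma)\}\bigr\rfloor.
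\]
If $r\ge2A\log_2n$, then $\min\{n,\log(n/\gamma)\}=O(r)$ and we use Lemma~\ref{lem:traps}. Otherwise $\log(n/\gamma)=O(A\log n)$ and we use Lemma~\ref{lem:blocks}. In both cases $\mu$ is $\eta$-balanced.

An empirical distribution is the average of its leave-one-out versions. By convexity, $\E\TV(P_t\bpi,\mu)$ is therefore nonincreasing in $m$, so it is at least $4\sqrt\eps$ for all $m\le n^A/\eps$. Changing one sample changes the distance by at most $1/m$. By the Efron--Stein inequality its variance is at most $1/(2m)\le\eps/2$. Chebyshev's inequality shows that the distance is at least $\sqrt\eps$ with probability at least $17/18$. Pinsker's inequality gives the KL bound.
\end{proof}

\begin{remark}\label{rem:chi}
Apply Theorem~\ref{thm:lower} with $\eps=2^{-n}$ and $m=\lfloor n^A/\eps\rfloor$. Since $\chi^2\ge\mathrm{KL}$, Fact~\ref{fact:chi} gives $\tr P_{2t}-1\ge n^A$. By the same fact, this distribution has $\E\chisq{P_t\bpi}{\mu}\ge n^A/m$ for \emph{every} $m$, up to time $\Omega(\alpha c^*n\min\{n,\log(n/\eta)\})$. This matches cases (i) and (ii).
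\end{remark}

\subsection{Proofs of Lemmas~\ref{lem:blocks} and~\ref{lem:traps}}
Both proofs use the fourth moment method.

\begin{fact}\label{fact:fourth}
Let $\bm Z$ be the average of $m$ i.i.d.\ centered variables with variance $V$ and fourth moment at most $mV^2$. Then $\E|\bm Z|\ge\frac12\sqrt{V/m}$.
\end{fact}
\begin{proof}
Expanding gives $\E\bm Z^4\le4V^2/m^2$. H\"older's inequality gives $\E|\bm Z|\ge(\E\bm Z^2)^{3/2}/(\E\bm Z^4)^{1/2}$.
\end{proof}

\subsubsection{Slow Blocks}
\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $b=\lfloor\sqrt n\rfloor$ and $\beta\in[0,\frac16]$. Define $\nu$ on $\{0,1\}^b$ by drawing a uniform sign $\ba$ and then $b$ independent bits of mean $\frac12+\beta\ba$. This distribution is $\frac13$-balanced. Let $R(\beta)$ be the best constant in
\[
\Var_\nu[g]\le R(\beta)\sum_i\E\Var[g\mid\bx_{-i}].
\]
It is continuous in $\beta$, and $R(0)=1$. The majority function shows that $R(\frac16)\ge e^{\Omega(b)}>c$. So we may fix $\beta$ with $R(\beta)=c$.

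The two components $\nu_\pm$ are product distributions. The chain rule and the two-point log-Sobolev inequality give, for $g=\sqrt f$,
\[
\Ent_\nu[f]\le\calL_\nu[f]+\tfrac12\bigl(\|g\|_{L^2(\nu_+)}-\|g\|_{L^2(\nu_-)}\bigr)^2\le\calL_\nu[f]+2\Var_\nu[g]\le3c\,\calL_\nu[f].
\]
The second step compares both norms with $\E_\nu g$, and the third uses Fact~\ref{fact:standard}(b). Let $\mu$ consist of $b$ independent copies of $\nu$ and $n-b^2$ uniform bits. It satisfies $3c$-ATE.

Let $g$ now be an eigenfunction attaining $R(\beta)$, with mean $0$ and variance $1$, and let $v(x)=\E[\ba\mid\bx=x]$. The law of total variance and the Efron--Stein inequality for $\nu_\pm$ give $1\le1/c+\langle v,g\rangle_\nu^2$. Under $P_t$ the blocks evolve independently, and $g$ decays at rate $1/(cn)$. Hence
\[
\langle v,P_tv\rangle\ge\tfrac12e^{-t/(cn)}\ge\sigma_0:=\tfrac12n^{-1/20}.
\]
At each of the times $0$ and $t$, draw a sign for every block from its posterior. This gives $b$ independent pairs of uniform signs, each pair having correlation $\langle v,P_tv\rangle$. Adding noise to the final signs lowers the correlation to any chosen $\sigma\in[0,\sigma_0]$. Apply data processing, and then Jensen's inequality conditionally on the initial signs of all $m$ samples. We obtain
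\[
\E\TV(P_t\bpi,\mu)\ge\tfrac12\E|\overline{\bm h}-1|,
\]
where $\overline{\bm h}$ is the average of $m$ independent copies of $\bm h=\prod_{i=1}^b(1+\sigma\bm s_i)$, and the $\bm s_i$ are independent uniform signs.

If $\log m\le n^{1/3}$, take $\sigma=\sigma_0$. Then
\[
\tfrac12\E|\overline{\bm h}-1|=1-\E\min\{1,\overline{\bm h}\}\ge1-\sqrt m\,\E\sqrt{\bm h}\ge1-\sqrt m\,e^{-b\sigma^2/8}\ge\tfrac12\ge4\sqrt\eps.
\]
Otherwise choose $\sigma$ with $b\sigma^2=n^{1/4}$. Then $V=\Var[\bm h]=(1+\sigma^2)^b-1\ge\exp(n^{1/4}/2)$, while $\E(\bm h-1)^4\le1+\exp(7n^{1/4})\le m$. Fact~\ref{fact:fourth} gives $\frac12\E|\overline{\bm h}-1|\ge\frac14\sqrt{V/m}\ge4\sqrt\eps$.
\end{proof}

\subsubsection{Light Traps}
Write $c=2^j$, so that $r\ge2j$. Partition $r$ coordinates into $j$ nonempty blocks of sizes $r_i\ge\frac r8\,2^{-(j-i)/2}$ for $i\in[j]$. This is possible because these lower bounds sum to less than $r/2$. Let $\calC\subseteq\{0,1\}^r$ be the set of strings with even parity in every block. It has density $1/c$.

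Put $d=6r+1$ and write a point of $\{0,1\}^d$ as $(s,w,y,z)$, where $s\in\{0,1\}$, $w\in\{0,1\}^{4r}$, and $y,z\in\{0,1\}^r$. Assign weights
\[
\omega(s,w,y,z)=
\begin{cases}
1&\text{if $s=0$, and $y\ne0$ or $z\in\calC$},\\
2^{-2r}&\text{if $s=1$, $y=0$, and $w$ has even parity},\\
0&\text{otherwise}.
\end{cases}
\]
Let $\nu$ be proportional to $\omega$. The points of weight $1$ form the \emph{bulk}. For each even $w$, the subcube $T_w=\{(1,w,0,z):z\in\{0,1\}^r\}$ is a \emph{trap}. The only edges from $T_w$ to the rest of the support are its \emph{exits}, which flip $s$ at a point with $z\in\calC$. The total weight lies between $2^{6r-1}$ and $2^{6r+1}$. We prove the following in Appendix~\ref{app:trap}.

\begin{lemma}\label{lem:trapATE}
The distribution $\nu$ satisfies $O(c)$-ATE.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:traps}]
Let $\mu$ be the product of the $\xi$-smoothing of $\nu$, for $\xi=2^{-9r}$, with $n-d$ uniform bits. It is $2^{-10r}$-balanced. It satisfies $O(c)$-ATE by Lemmas~\ref{lem:trapATE} and~\ref{lem:smooth}(b).

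Fix a trap $T$, so that $\nu(T)=\Theta(2^{-7r})$. A $1/c$ fraction of its points have an exit, and hence $\sum_i\E_\nu\Var[1_T\mid\bx_{-i}]\le\nu(T)/c$. Smoothing moves $\nu$ by at most $d\xi$ in total variation. It therefore increases each of these $d$ terms by at most $d\xi$, since each is the least mean squared error of a $[0,1]$-valued predictor. As $c\le2^{r/2}$, we have $d^2\xi=o(\nu(T)/c)$. So $p=\mu(T)$ satisfies
\[
p=\Theta(2^{-7r}),\qquad\frac{\calE_\mu(1_T,1_T)}{\Var_\mu[1_T]}\le\frac2{cn}.
\]
Jensen's inequality for the spectral measure of $1_T-p$ gives
\[
\sigma:=\frac{\Cov_\mu[1_T,P_t1_T]}{\Var_\mu[1_T]}\ge e^{-2t/(cn)}\ge e^{-r/10}.
\]
Because $1_T$ takes only two values, $\E[P_t(\bx,T)-p\mid1_T(\bx)]=\sigma(1_T(\bx)-p)$. Condition on the indicators $1_T(\bx^1),\dots,1_T(\bx^m)$ and apply Jensen's inequality. Fact~\ref{fact:fourth} applies since $m\ge2^{10r}$, and we get
\[
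\E|(P_t\bpi)(T)-p|\ge\sigma\E|\bpi(T)-p|=\Omega\bigl(\sigma\sqrt{p/m}\bigr).
\]
There are $2^{4r-1}$ disjoint traps, so
\[
\E\TV(P_t\bpi,\mu)=\Omega\bigl(e^{-r/10}2^{r/2}/\sqrt m\bigr)=\Omega\bigl(2^{r/3}n^{-A/2}\sqrt\eps\bigr).
\]
Since $2^{r/3}\ge n^{2A/3}$, this is at least $4\sqrt\eps$ for large $n$.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:return}}\label{app:return}
\begin{proof}
Let $L=\log(4/\theta^2)>2$. For $g>0$ define the truncated form
\[
\calE^L(g)=\sum_{x,y:\,g(x)>g(y)}\nu(x)Q(x,y)\,(g(x)-g(y))\min\Bigl\{\log\frac{g(x)}{g(y)},\,L\Bigr\}.
\]
We first show that
\begin{equation}\label{eq:truncated}
\Ent[g]\le5\tau'\calE^L(g).
\end{equation}
The MLSI makes $Q$ irreducible. Let $d(\cdot,\cdot)$ be its graph distance. Following \cite{TY22,STY23}, put
\[
g_*(x)=\max_ye^{-Ld(x,y)}g(y),\qquad S=\{x:g_*(x)>g(x)\},\qquad R=\sum_{x\in S}\nu(x)g_*(x).
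\]
Let $Y$ be the set of states $y$ having a neighbor $y'$ with $g(y')<e^{-L}g(y)$. These edges alone give $\calE^L(g)\ge\frac12\theta L\sum_{y\in Y}\nu(y)g(y)$. For $x\in S$, a maximizer $y$ nearest to $x$ belongs to $Y$, as witnessed by the next state on a geodesic from $y$ to $x$.

Every state at distance $\ell\ge1$ from $y$ moves to distance $\ell-1$ with probability at least $\theta$. By stationarity and induction, the states at distance $\ell$ have total mass at most $\theta^{-\ell}\nu(y)$. Therefore
\[
R\le\sum_{y\in Y}\nu(y)g(y)\sum_{\ell\ge1}(\theta/4)^\ell\le\frac\theta2\sum_{y\in Y}\nu(y)g(y)\le\frac{\calE^L(g)}L.
\]

Write $\calE_Q(g_*,\log g_*)$ as a sum over edges with $g_*(x)>g_*(y)$, and note that $\log g_*$ is $L$-Lipschitz. The terms with $x\in S$ total at most $LR$. A term with $x\notin S$ is at most the corresponding term of $\calE^L(g)$, since $g(x)=g_*(x)$ and $g(y)\le g_*(y)$. So $\calE_Q(g_*,\log g_*)\le2\calE^L(g)$.

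Let $v=\E g_*$. On $S$, convexity gives $D(g,v)\le\max\{D(g_*,v),v\}$, and Fact~\ref{fact:standard}(b) gives $v\le2D(g_*,v)+2g_*$. Hence
\[
\Ent[g]\le\E D(g,v)\le2\Ent[g_*]+2R\le(4\tau'+1)\calE^L(g),
\]
which proves \eqref{eq:truncated}.

Next let $p\in(1,2]$. For $u\ge0$ we have $1-e^{-pu}\le2(1-e^{-u})$ and
\[
\min\{pu,L\}\le\Bigl(\frac2{p-1}+L\Bigr)\min\{(p-1)u,1\}\le2\Bigl(\frac2{p-1}+L\Bigr)\bigl(1-e^{-(p-1)u}\bigr).
\]
Use these on each edge in \eqref{eq:truncated}, with $g=f^p$ and $u=\log(f(x)/f(y))$. We get
\[
\Ent[f^p]\le B(p)\,\calE_Q(f,f^{p-1}),\qquad B(p)=20\tau'\Bigl(\frac2{p-1}+L\Bigr).
\]

Fix $x$ and let $f_t=Q_t(1_x/\nu(x))$, which is positive for $t>0$. Let $p=p(t)$ solve $p'=1/B(p)$ with $p(0)=1+1/\log(e/\nu(x))$. Then $\|f_0\|_{p(0)}\le e$. While $p\le2$, differentiation gives
\[
\frac d{dt}\log\|f_t\|_p=\|f_t\|_p^{-p}\Bigl(\frac{p'}{p^2}\Ent[f_t^p]-\calE_Q(f_t,f_t^{p-1})\Bigr)\le0.
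\]
The exponent reaches $2$ at a time $t_0\le20\tau'(2\log\log(e/\nu(x))+L)$, and $\|f_{t_0}\|_2\le e$. For $t\ge t_0+2\tau'$, the spectral gap gives
\[
\frac{Q_{2t}(x,x)}{\nu(x)}-1=\Var[f_t]\le e^2e^{-(t-t_0)/\tau'}\le1.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trapATE}}\label{app:trap}
\begin{proof}
Let $f>0$ have $\E_\nu f=1$, so that $f\le2^{8r+1}$ on the support. Put $g=\sqrt f$. We work with the unnormalized weights. For a set $S$ let $H_S=\inf_v\sum_{x\in S}\omega(x)D(f(x),v)$, and define
\[
H=\sum_x\omega(x)\phi(f(x)),\qquad G=\sum_{x\text{ in a trap}}\omega(x)\phi(f(x)),\qquad\calL=\sum_{\text{edges }e}H_e.
\]
We must show that $H=O(c\calL)$. By Fact~\ref{fact:standard}(b), an edge $\{x,x'\}$ whose ends have equal weight contributes at least $\frac12\omega(x)(g(x)-g(x'))^2$ to $\calL$.

\emph{Step 1: $H_{\mathrm{bulk}}=O(\calL)$.} Write points with $s=0$ as $(v,y)$, where $v=(w,z)$. Let $\bar g(v)=\frac1r\sum_{\ell=1}^rg(v,e_\ell)$. Extend $g$ from the bulk to the whole cube $\{s=0\}$ by giving each missing point $(v,0)$ the value $\bar g(v)$. We bound the squared differences on the new edges. In the $y$-directions,
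\[
\sum_\ell\bigl(g(v,e_\ell)-\bar g(v)\bigr)^2=\frac1r\sum_{\ell<\ell'}\bigl(g(v,e_\ell)-g(v,e_{\ell'})\bigr)^2\le\frac2r\sum_{\ell\ne\ell'}\bigl(g(v,e_\ell)-g(v,e_\ell+e_{\ell'})\bigr)^2,
\]
and the last sum runs over distinct bulk edges. For an edge inside the layer $y=0$,
\[
\bigl(g(v,0)-g(v',0)\bigr)^2\le3\Bigl[\bigl(g(v,0)-\bar g(v)\bigr)^2+\bigl(\bar g(v)-\bar g(v')\bigr)^2+\bigl(\bar g(v')-g(v',0)\bigr)^2\Bigr].
\]
Each of these three squares either vanishes or is at most the average of the squared differences on $r$ bulk edges. A bulk edge is used at most $5r$ times in this way. So the squared differences of the extension sum to $O(\calL)$. By the log-Sobolev inequality for the uniform cube~\cite{Gro75}, this sum bounds the entropy of $g^2$ with unit weights. Deleting the missing points can only decrease that entropy.

\emph{Step 2: $H\le5G+O(\calL)$.} Let $p\le\frac12$ be the total $\nu$-mass of the traps. Let $M_0$ and $M_1$ be the means of $f$ on the bulk and on the union of the traps, and put $\Delta=p|M_1-1|=(1-p)|M_0-1|$. We have
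\[
\frac{(u-1)^2}{2\max\{u,1\}}\le\phi(u)\le(u-1)^2,
\]
and $p\max\{M_1,1\}\le1$. Therefore $(1-p)\phi(M_0)\le2\Delta^2\le4p\,\phi(M_1)$. By convexity, $\omega(\mathrm{bulk})\phi(M_0)\le4G$. The claim follows from Step~1 and the identity $H=G+H_{\mathrm{bulk}}+\omega(\mathrm{bulk})\phi(M_0)$.

\emph{Step 3: from a trap to its exits.} Fix a trap $T_w$ and regard $f$ and $g$ as functions of $z$. Let $\bar f_w$ and $\hat f_w$ be the means of $f$ on $\{0,1\}^r$ and on $\calC$. Let $I_\ell=\E(g(\bz)-g(\bz\oplus e_\ell))^2$ for uniform $\bz$.

Start from a uniform $\bz^0$. Obtain $\bz^i$ from $\bz^{i-1}$ by flipping a random coordinate of block $i$ if that block has odd parity. Then $\bz^i$ is uniform on the strings whose first $i$ blocks are even, a set of density $2^{-i}$. Hence
\[
\E\bigl(g(\bz^i)-g(\bz^{i-1})\bigr)^2\le\frac{2^{i-1}}{r_i}\sum_{\ell\in\text{block }i}I_\ell.
\]
The triangle inequality in $L^2$, Cauchy--Schwarz, and the choice of the $r_i$ give
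\[
\Bigl(\sqrt{\bar f_w}-\sqrt{\hat f_w}\Bigr)^2\le\Bigl(\sum_{i=1}^j\frac{2^{i-1}}{r_i}\Bigr)\sum_\ell I_\ell\le\frac{16c}r\sum_\ell I_\ell.
\]
We have $\phi(u^2)=\Theta((u-1)^2\log(2+u))$ and $|u\log u|=O(|u-1|\log(2+u))$. So, away from $u=1$, the derivative of $u\mapsto\sqrt{\phi(u^2)}$ has magnitude $O(\sqrt{\log(2+u)})$. This function is therefore $O(\sqrt r)$-Lipschitz for $u^2\le2^{8r+1}$, and
\[
\phi(\bar f_w)\le2\phi(\hat f_w)+O(c)\sum_\ell I_\ell.
\]
Now $G=\sum_w\bigl(H_{T_w}+\omega(T_w)\phi(\bar f_w)\bigr)$. Each trap is a uniformly weighted cube, so $\sum_wH_{T_w}\le\calL$. The quantities $\omega(T_w)\sum_\ell I_\ell$ sum over $w$ to at most $4\calL$. Applying Jensen's inequality to $\phi(\hat f_w)$, we conclude that
\begin{equation}\label{eq:exits}
G\le O(c\calL)+2c\,2^{-2r}\sum_{\text{exits}}\phi(f_1),
\end{equation}
where $f_1$ denotes the value of $f$ at the trap end of the exit.

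\emph{Step 4: crossing an exit.} Let $f_0$ be the value at the bulk end, and let $F=(f_0+2^{-2r}f_1)/(1+2^{-2r})$ be the mean of $f$ on the edge. Put $\psi(u)=e^u-1-u$. We use the identity and the Young inequality
\[
\phi(f_1)=D(f_1,F)+\phi(F)+(f_1-F)\log F,\qquad(f_1-F)u\le D(f_1,F)+F\psi(u),
\]
the latter with $u=\frac18\log F$. For $u\ge0$, power series give $\psi(-u)\le\psi(u)\le e^u\psi(-u)$. Since $\psi$ increases away from $0$ and $\phi(F)=F\psi(-\log F)$, it follows that $F\psi(\frac18\log F)\le\max\{1,F^{1/8}\}\phi(F)$. As $F^{1/8}\le2^{r+1}$, we obtain
\[
\phi(f_1)\le9D(f_1,F)+O(2^r)\phi(F).
\]
Here $2^{-2r}D(f_1,F)$ is at most the contribution of the exit to $\calL$. Also $\phi(F)\le\phi(f_0)+2^{-2r}\phi(f_1)$, and the exits are disjoint, so the terms $\phi(F)$ sum to at most $H$. Substituting in \eqref{eq:exits} and using Step~2 gives
\[
H\le O(c\calL)+O(c2^{-r})H.
\]
Since $c2^{-r}\le2^{-r/2}$ and $r$ is large, the last term is at most $H/2$. Hence $H=O(c\calL)$.
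\end{proof}

\end{document}
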